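\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{The Number of Invariants of a Curve}\\
\textbf{in a Riemannian Manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Every Riemannian manifold of dimension $m\geq 2$ is shown to admit
$2m-1$ differential invariants whose values along a unit-speed curve
determine it up to congruence to infinite order. No hypothesis is made
on the smooth metric or on the smooth curves. For analytic curves, or
for Frenet curves, in an oriented analytic manifold, this is ordinary
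local congruence.

The number $2m-1$ is optimal in every dimension: each $m$-manifold
carries a smooth metric for which $2m-2$ continuous invariants never
suffice, even for Frenet curves. For analytic metrics it is optimal
up to $\log _2m$.

The arcs that are determined by their curvatures and the
undifferentiated curvature tensor are also characterized.
\end{abstract}

\section{Introduction}
To solve a congruence problem one attaches invariants to the objects
under study, and the next question is how many of them are required.
Below, this number is found for curves in a Riemannian manifold.

In $\mathbb{R}^m$, a Frenet curve of unit speed is determined by its
$m-1$ curvatures. Castrill\'on L\'opez, Fern\'andez Mateos and
Mu\~noz Masqu\'e proved that these functions suffice only in constant
curvature \cite[Theorem 7.1]{CFM}. Their general criterion
\cite[Theorem 4.4]{CFM} states that two analytic Frenet curves in
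oriented analytic manifolds are locally congruent exactly when their
curvatures agree and all the tensors $\nabla ^jR$, $j\geq 0$, have the
same components in the two Frenet frames at one point. This list of
invariants is infinite and, as its authors point out, redundant.
The reductions to finite lists in
\cite[Remark 4.8, Theorem 5.11]{CFM} count the functions that are
independent at generic jets.

Theorem \ref{main} replaces the whole list, curvatures included,
by $2m-1$ functions along the curve. It applies to every smooth metric
and to every smooth unit-speed curve. Its conclusion is congruence
to infinite order at each point, which cannot be improved to congruence
in this generality (Example \ref{halfplane}). Under the hypotheses
of \cite[Theorem 4.4]{CFM} one does obtain congruence, and either the
Frenet condition or the analyticity of the curves may be dropped
(Corollary \ref{analytic}). The bound $2m-1$ is attained for every $m$
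(Theorem \ref{sharp}). If only analytic metrics are allowed, the
optimal number lies between $2m-1-\alpha (m-1)$ and $2m-1$, where
$\alpha (n)$ is the number of ones in the binary expansion of $n$
(Theorem \ref{sharp_analytic}); its exact value in that class is not
determined here.

The invariants are obtained by a generic projection, as in Whitney's
embedding theorem. Applying this method to a signal and its derivatives
is an idea from dynamics and control theory \cite{Takens}, \cite{SYC},
\cite{GK}. The closest result we know is that of Busvelle and Gauthier
\cite{BG}, according to which three outputs generically identify one
unknown function. Sontag \cite{Sontag} separates $r$ analytic
parameters by $2r+1$ numbers; on the bundle of orthonormal frames that
count is $m^2+m+1$. The global Lie--Tresse theorem \cite{KL} (also see
\cite{Kr}) gives finitely many generators for transitive algebraic
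actions, away from a singular set. In our problem the metric is fixed
and arbitrary, and no curve may be discarded. The difficulty then comes
from the curves along which all invariants are constant, since
differentiation yields no new equations for them. They are dealt with
in section \ref{stationary}. The same curves give the lower bounds,
much as fixed points obstruct the embeddings in the Bebutov--Kakutani
theorem \cite{Ka}.

Finally, since the coefficients in Theorem \ref{main} are generic
rather than explicit, we consider in section \ref{order_zero} the most
obvious explicit system: the curvatures and the components of $R$
along the curve. It fails in general
\cite[Remark 4.6, Example 4.7]{CFM}. Theorem \ref{dichotomy} shows
that, for analytic metrics, the only obstruction is an arc lying
in an analytic hypersurface.

\section{Curves and their invariants}
\subsection{Definitions}
Throughout, $(M,g)$ is a second countable $C^\infty $ Riemannian
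manifold of dimension $m\geq 2$. It need not be complete or connected,
so curves in two different manifolds can be compared in their disjoint
union. If $M$ is oriented, frames are positive, isometries preserve
the orientation, and $G=SO(m)$; otherwise $G=O(m)$. Unless stated
otherwise, a \emph{curve} is a $C^\infty $ unit-speed map
$\sigma \colon J\to M$ on an open interval. We write
$T_0=\sigma '$ and $T_{k+1}=\nabla _{T_0}T_k$. The curve is
a \emph{Frenet curve} if $T_0,\dotsc ,T_{m-2}$ are everywhere
linearly independent.

The vectors $T_0,\dotsc ,T_{r-1}$ identify the $r$-jets at $0$
of arbitrary maps $\mathbb{R}\to M$ with $\oplus ^rTM$. Let $U^r$
be the subset defined by
\begin{equation}\label{unit}
D_t^j\left( g(T_0,T_0)-1\right) =0,\qquad 0\leq j\leq r-1,
\end{equation}
where $D_t$ is the total derivative. For $j\geq 1$, the $j$-th equation
prescribes $g(T_0,T_j)$ in terms of $T_0,\dotsc ,T_{j-1}$. Hence $U^r$
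is a submanifold, and
\begin{equation}\label{dim}
\dim U^r=m+r(m-1).
\end{equation}
Reparametrization by arc length from $0$ does not change a jet that
satisfies \eqref{unit}, so $U^r$ is the set of $r$-jets of curves.
We denote by $j_t\sigma $ the jet at $0$ of $\sigma (t+\cdot )$, of the
order required by the context, and we set $I^\sigma (t)=I(j_t\sigma )$
for any function $I$ on $U^r$.

\begin{definition}
An \emph{invariant of order} $r$ is a continuous function $I$ on $U^r$
such that $I^{\phi \circ \sigma }=I^\sigma $ for every isometry $\phi $
between open subsets of $M$ and every curve $\sigma $ in its domain.
\end{definition}

\begin{definition}
Two curves $\sigma ,\bar\sigma $ are \emph{congruent near} $t_0$ if
$\bar\sigma =\phi \circ \sigma $ near $t_0$, for an isometry $\phi $
defined near $\sigma (t_0)$. They are \emph{formally congruent at}
$t_0$ if some linear isometry
$A\colon T_{\sigma (t_0)}M\to T_{\bar\sigma (t_0)}M$ maps $T_k$
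to $\bar T_k$ and $\nabla ^kR$ to $\nabla ^kR$ for all $k\geq 0$.
\end{definition}

\begin{remark}\label{polar}
Formal congruence means congruence to infinite order. Indeed, the
Taylor coefficients of $g$ in normal coordinates are universal
polynomials in the components of the tensors $\nabla ^kR$ (see
\cite{Gray}). Hence, for the polar map
$\phi =\exp \circ A\circ \exp ^{-1}$, the tensor $\phi ^\ast g-g$
vanishes to infinite order at $\sigma (t_0)$. It follows that
$\phi \circ \sigma $ and $\bar\sigma $ have the same infinite jet
at $t_0$. If $g$ is analytic, then $\phi $ is an isometry near
$\sigma (t_0)$.
\end{remark}

\subsection{The basic invariants}
For each $N$, the components of
$T_0,\dotsc ,T_{m-1},R,\dotsc ,\nabla ^NR$ in an orthonormal frame
form a vector in a finite-dimensional representation of $G$. Every
$G$-invariant polynomial on this representation defines a smooth
invariant of order $m$. Choose a linear basis of these polynomials for
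each $N$, and let
\[
w_1,w_2,w_3,\dotsc \colon U^m\to \mathbb{R}
\]
enumerate all finite products of the resulting invariants, including
the constant $1$.

\begin{lemma}\label{basic}
Two curves $\sigma ,\bar\sigma \colon J\to M$ are formally congruent
at every $t\in J$ if and only if $w_k^\sigma =w_k^{\bar\sigma }$
for all $k$.
\end{lemma}
\begin{proof}
Necessity is clear. Assume the equalities. Invariant polynomials
separate the orbits of a compact group. Hence, for given $t$ and $N$,
the linear isometries matching
$T_0,\dotsc ,T_{m-1},R,\dotsc ,\nabla ^NR$ form a non-empty compact
set. These sets decrease with $N$, so they have a common element $A_t$.

Let $q(t)\leq m$ be the largest integer such that $T_0,\dotsc ,T_{q-1}$
are independent at $t$. It is the same for both curves. Being lower
semicontinuous, it is locally constant on a dense open subset
$J'\subseteq J$. On each component of $J'$ we have
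$T_q=\sum _{i<q}b_iT_i$, where the smooth functions $b_i$ are
determined by the products $g(T_j,T_i)$, $i<q$, $j\leq q$. These
products are the same for both curves. For $j<m$ this follows from the
existence of $A_t$, and for $j=m$ from
\begin{align*}
g(T_m,T_i)&=g(T_{m-1},T_i)'-g(T_{m-1},T_{i+1}),\qquad i\leq m-2,\\
2g(T_m,T_{m-1})&=g(T_{m-1},T_{m-1})'.
\end{align*}
Thus $\bar T_q=\sum _{i<q}b_i\bar T_i$. Differentiating both relations
repeatedly, we see that $T_k$ and $\bar T_k$ are the same linear
combination of the first $q$ vectors, so that $A_tT_k=\bar T_k$ for all
$k$. The curves are therefore formally congruent on $J'$. As $G$ is
compact, the set where they are formally congruent is closed in $J$.
\end{proof}

We shall use the following standard fact several times.

\begin{lemma}\label{count}
Let $E\colon X\times \mathbb{R}^q\to \mathbb{R}^p$ be a submersion,
with $\dim X<p$. Then $E(\cdot ,c)$ has no zero for almost every
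$c\in \mathbb{R}^q$.
\end{lemma}
\begin{proof}
The manifold $E^{-1}(0)$ has dimension less than $q$, so its projection
to $\mathbb{R}^q$ has measure zero.
\end{proof}

\section{Stationary curves}\label{stationary}
\begin{definition}
A curve $\sigma $ is \emph{stationary} if all the functions
$w_k^\sigma $ are constant.
\end{definition}

Orbits of Killing fields are stationary. We show that the invariants
depend on at most $m-1$ parameters on the set of stationary curves.
The argument does not use Killing fields, since for a smooth metric
a formal isometry need not come from a local one. From now on we set
\begin{equation}\label{s}
s=2m^2,\qquad U=U^{m+s},\qquad \text{so that}\quad
\dim U=m^2+s(m-1)
\end{equation}
by \eqref{dim}. We regard $D_t^jw_k$, $0\leq j\leq s$, as functions
on $U$.

\begin{proposition}\label{rank}
Let $\sigma $ be a stationary curve defined near $0$, let
$y=j_0\sigma \in U$, and let $V\subseteq T_yU$ be the common kernel of
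the covectors $d_y(D_t^jw_k)$, $k\geq 1$, $1\leq j\leq s$. Then the
restrictions to $V$ of the covectors $d_yw_k$ span a space of dimension
at most $m-1$.
\end{proposition}
\begin{proof}
Let $F_1,\dotsc ,F_m$ be any $m$ of the functions $w_k$. Since
$m(s+1)>\dim U$, the covectors $d_y(D_t^jF_i)$, $0\leq j\leq s$, are
linearly dependent. Hence there are real polynomials $Q_1,\dotsc ,Q_m$
of degree $\leq s$, not all zero, such that
\[
\Psi =\sum\nolimits_{i=1}^mQ_i(D_t)F_i
\]
has a critical point at $y$.

We claim that $j_t\sigma $ is a critical point of $\Psi $ for every
$t$. By Lemma \ref{basic}, the curves $\sigma $ and $\sigma (t+\cdot )$
are formally congruent at $0$. Let $\phi $ be the polar map of Remark
\ref{polar}; its prolongation is a local diffeomorphism of the space of
all $(m+s)$-jets that maps $y$ to $j_t\sigma $. On this space, $\Psi $
and the left-hand sides of \eqref{unit} are given by natural formulas
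in finite jets of the metric and of the curve. As $\phi ^\ast g-g$
vanishes to infinite order at $\sigma (0)$, each of these functions
agrees with its pull-back to infinite order at $y$. The differential of
the prolongation thus maps $T_yU$ onto $T_{j_t\sigma }U$ and preserves
$d\Psi $, which proves the claim.

Write $Q_i(x)=x^pP_i(x)$, with $P_i(0)\neq 0$ for some $i$, and set
$\Phi =\sum _iP_i(D_t)F_i$, so that $\Psi =D_t^p\Phi $. We next prove
that $d_y\Phi =0$. Let $v\in T_yU$ be the velocity of a path $y_\tau $
in $U$, and take $\delta >0$ small. In a chart, add to $\sigma $ the
difference of the Taylor polynomials of $y_\tau $ and $y$, multiplied
by a cut-off function equal to $1$ near $t=0$ and supported in
$|t|<\delta /2$. Then reparametrize by arc length from $0$. For small
$\tau $ this gives a smooth family of curves $\sigma _\tau $ on
$(-2\delta ,2\delta )$ with
\[
\sigma _0=\sigma ,\qquad j_0\sigma _\tau =y_\tau ,\qquad
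\sigma _\tau (t)=\sigma (t+\ell (\tau ))\quad \text{for }t>\delta ,
\]
for a certain function $\ell $. The function
$h(t)=\partial _\tau |_{\tau =0}\,\Phi (j_t\sigma _\tau )$ satisfies
\[
h^{(p)}(t)=\partial _\tau |_{\tau =0}\,\Psi (j_t\sigma _\tau )=0
\]
by the claim, so it is a polynomial. It vanishes for $t>\delta $,
because $\Phi ^\sigma $ is constant. Hence $d_y\Phi (v)=h(0)=0$.

Restricting $d_y\Phi =0$ to $V$, we obtain the non-trivial relation
$\sum _iP_i(0)\,d_yF_i|_V=0$.
\end{proof}

\begin{corollary}\label{cover}
There are countably many submanifolds $Y_a\subseteq U$ with the
following property. Let $Y_a^0$ be the closed subset of those
$y\in Y_a$ at which the covectors $dw_k|_{T_yY_a}$, $k\geq 1$, span
a space of dimension $\leq m-1$. Then every $(m+s)$-jet of a stationary
curve belongs to some $Y_a^0$.
\end{corollary}
\begin{proof}
For each finite family $a$ of functions $D_t^jw_k$, $1\leq j\leq s$,
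let $Y_a$ be the set of points where they vanish and have independent
differentials. All the functions $D_t^jw_k$, $j\geq 1$, vanish at the
jet $y$ of a stationary curve. If $a$ is a maximal family with
independent differentials at $y$, then $y\in Y_a$ and $T_yY_a=V$.
Proposition \ref{rank} gives $y\in Y_a^0$.
\end{proof}

\section{The congruence problem}
\subsection{A criterion with $2m-1$ invariants}
We fix numbers $\varepsilon _k>0$ such that
$\sum _k\varepsilon _kw_k$ converges absolutely and locally uniformly,
together with all its derivatives. To find them, cover $U^m$ by the
interiors of a sequence of compact coordinate balls, and ask the $C^k$
norm of $\varepsilon _kw_k$ to be at most $2^{-k}$ on the first $k$
balls.

If $g$ is analytic, all the $w_k$ extend holomorphically to a common
complex neighbourhood of any given point. In fact, they are polynomials
in the components of $T_i$ and $\nabla ^jR$ in an analytic orthonormal
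frame, and these components extend wherever the frame does. In this
case we use small complex balls instead, so that the series below have
analytic sums.

Set $\nu =2m-1$. For $c=(c_1,c_2,\dotsc )$ in the compact space
$\mathcal{C}=([-1,1]^\nu )^{\mathbb{N}}$, endowed with the product of
the uniform probability measures, define
\begin{equation}\label{series}
I_c=\sum\nolimits_{k\geq 1}\varepsilon _kw_k\,c_k
\colon U^m\to \mathbb{R}^{2m-1}.
\end{equation}
The components of $I_c$ are smooth invariants of order $m$, and they
are analytic if $g$ is.

\begin{theorem}\label{main}
Let $(M,g)$ be any Riemannian manifold of dimension $m\geq 2$. For
almost every $c\in \mathcal{C}$ the following holds: two curves
$\sigma ,\bar\sigma \colon J\to M$ are formally congruent at every
point of $J$ if and only if $I_c^\sigma =I_c^{\bar\sigma }$ on $J$.
\end{theorem}
\begin{proof}
We define two countable families of exceptional subsets of
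$\mathcal{C}$. The map $I_c$ and its derivatives depend continuously
on $c$ and on the jet. Each exceptional set will therefore be the
projection of a countable union of compact sets, hence measurable.

\smallskip
\noindent \emph{First family.} For $k,l\geq 1$, consider the open set
\[
O_{kl}=\{ (y,\bar y)\in U\times U:
w_k(y)\neq w_k(\bar y),\ D_tw_l(y)\neq 0\} .
\]
Let $B_{kl}$ be the set of those $c$ for which
\[
E(y,\bar y,c)=\bigl( D_t^jI_c(y)-D_t^jI_c(\bar y)\bigr) _{0\leq j\leq s}
\in \mathbb{R}^{\nu (s+1)}
\]
vanishes at some point of $O_{kl}$. Choose $N$ so that
$w_1,\dotsc ,w_N$ include all the monomials in $w_k,w_l$ of degree
$\leq 2s+1$. Fix $c_i$ for $i>N$, and let $(c_1,\dotsc ,c_N)$ range over
$\mathbb{R}^{\nu N}$. Given $(y,\bar y)\in O_{kl}$, the functions
\[
u_i=\bigl( w_k-w_k(\bar y)\bigr) ^{s+1}\bigl( w_l-w_l(y)\bigr) ^i,
\qquad 0\leq i\leq s,
\]
are linear combinations of $w_1,\dotsc ,w_N$, and they satisfy
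\[
D_t^ju_i(\bar y)=0\quad (j\leq s),\qquad
D_t^ju_i(y)=0\quad (j<i),\qquad D_t^iu_i(y)\neq 0.
\]
Hence the affine map $(c_1,\dotsc ,c_N)\mapsto E(y,\bar y,c)$ is onto,
and $E$ is a submersion on $O_{kl}\times \mathbb{R}^{\nu N}$.
By \eqref{s},
\[
\nu (s+1)-\dim O_{kl}=(2m-1)(s+1)-2m^2-2s(m-1)=2m-1>0.
\]
By Lemma \ref{count} and Fubini's theorem, $B_{kl}$ has measure zero.

\smallskip
\noindent \emph{Second family.} With the notation of Corollary
\ref{cover}, let $B'_{kab}$ be the set of those $c$ for which some
$(y,\bar y)\in Y_a^0\times Y_b^0$ satisfies
\[
w_k(y)\neq w_k(\bar y),\qquad I_c(y)=I_c(\bar y).
\]
Fix $c_i$ for $i\neq k$, and set
$I'=\sum _{i\neq k}\varepsilon _iw_ic_i$. The last equation reads
$c_k=\chi (y,\bar y)$, where
\[
\chi (y,\bar y)=-\frac{I'(y)-I'(\bar y)}
{\varepsilon _k\left( w_k(y)-w_k(\bar y)\right) }
\]
is a smooth map from an open subset of $Y_a\times Y_b$ to
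$\mathbb{R}^\nu $. At a point of $Y_a^0$, the common kernel of all the
$dw_i$ has codimension $\leq m-1$ in the tangent space of $Y_a$, and
$dI'$ vanishes on it. The same holds for $Y_b^0$. So at the points of
$Y_a^0\times Y_b^0$ in its domain, $\chi $ has rank at most
$2m-2<\nu $. The exceptional values of $c_k$ are thus critical values
of $\chi $. By the theorems of Sard and Fubini, $B'_{kab}$ has measure
zero.

\smallskip
Now let $c$ lie outside all these sets, and assume
$I_c^\sigma =I_c^{\bar\sigma }$. Suppose that, for some $k$, the
functions $w_k^\sigma $ and $w_k^{\bar\sigma }$ differ at a point, and
hence throughout an open interval $J'$. If some $w_l^\sigma $ has
non-zero derivative at a point $t\in J'$, then
$(j_t\sigma ,j_t\bar\sigma )$ is a zero of $E$ in $O_{kl}$, and
$c\in B_{kl}$. The same applies with the curves exchanged. Hence both
curves are stationary on $J'$. But then Corollary \ref{cover} gives
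$c\in B'_{kab}$ for some $a,b$, a contradiction. Therefore
$w_k^\sigma =w_k^{\bar\sigma }$ for all $k$, and Lemma \ref{basic}
applies. The converse follows from the same lemma and \eqref{series}.
\end{proof}

\begin{corollary}\label{analytic}
On every analytic Riemannian manifold of dimension $m\geq 2$ there are
analytic invariants $I_1,\dotsc ,I_{2m-1}$ of order $m$ such that:
\begin{enumerate}
\item[\emph{(i)}] Two analytic curves are congruent near $t_0$ if and
only if
\[
\frac{d^jI_i^\sigma }{dt^j}(t_0)=\frac{d^jI_i^{\bar\sigma }}{dt^j}(t_0),
\qquad j\geq 0,\quad 1\leq i\leq 2m-1.
\]
\item[\emph{(ii)}] If $M$ is oriented, two $C^\infty $ Frenet curves
are congruent near $t_0$ if and only if
$I_i^\sigma =I_i^{\bar\sigma }$ near $t_0$ for $1\leq i\leq 2m-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the components of a map $I_c$ as in Theorem \ref{main}. Both
conditions are necessary. Either of them implies that the curves are
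formally congruent at every $t$ near $t_0$. By Remark \ref{polar}, there
is a local isometry $\phi $ such that $\phi \circ \sigma $ and
$\bar\sigma $ have the same infinite jet at $t_0$. This proves (i).
In case (ii), $\phi \circ \sigma $ and $\bar\sigma $ have the same
curvatures near $t_0$ and the same Frenet frame at $t_0$. They coincide
near $t_0$ by uniqueness for the Frenet equations
\cite[Theorem 3.6]{CFM}.
\end{proof}

\subsection{Remarks on the criterion}
\begin{remark}
For immersions with an arbitrary parameter, one adds the speed
$\kappa _0$ and evaluates the $I_i$ after reparametrization by arc
length. Thus, if the $m$ functions $\kappa _0,\dotsc ,\kappa _{m-1}$ in
condition (i) of \cite[Theorem 4.4]{CFM} are replaced by the $2m$
functions $\kappa _0,I_1,\dotsc ,I_{2m-1}$, then condition (ii) of that
theorem can be deleted, and the Frenet hypothesis can be weakened to
$\sigma '\neq 0$.
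\end{remark}

\begin{example}\label{halfplane}
Take a smooth metric on $\mathbb{R}^2$ that is Euclidean for $y\geq 0$
and is not flat on any neighbourhood of a point of $y=0$. The lines
$t\mapsto (t,y)$, $y>0$, are mutually congruent. By continuity, every
invariant takes the same value on them as on $t\mapsto (t,0)$, which is
nowhere congruent to them. So, for smooth metrics, no family of
invariants decides congruence in general.
\end{example}

\section{Sharpness of the bound}
In this section, $n=m-1$.

\subsection{Two lemmas}
Let $\Sigma \subset \mathbb{R}^n$ be an $n$-simplex, with barycentric
coordinates $\lambda _0,\dotsc ,\lambda _n$ regarded as affine functions
on $\mathbb{R}^n$. The join $K$ of $n+1$ copies of $\{ 1,2,3\} $ is the
quotient of $\Sigma \times \{ 1,2,3\} ^{n+1}$ by the relation
\[
(y,a)\sim (y,\bar a)\quad \text{if } a_i=\bar a_i
\text{ whenever }\lambda _i(y)>0.
\]
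We call $(y,a)$ and $(\bar y,\bar a)$ \emph{remote} if they lie in
disjoint faces of $K$; that is, if there is no $i$ with
$\lambda _i(y)>0$, $\lambda _i(\bar y)>0$ and $a_i=\bar a_i$.

\begin{lemma}[van Kampen--Flores; see {\cite[Chapter 5]{Mat}}]
\label{vKF}
Every continuous map $F\colon K\to \mathbb{R}^{2n}$ takes the same value
at two remote points.
\end{lemma}
\begin{proof}
We recall the usual argument. The deleted join of three points is
a hexagon with the antipodal involution, so the deleted join of $K$ is
the antipodal sphere $S^{2n+1}$. By the Borsuk--Ulam theorem, the odd
map $\tau x\oplus (1-\tau )\bar x\mapsto
(2\tau -1,\tau F(x)-(1-\tau )F(\bar x))\in \mathbb{R}^{2n+1}$
has a zero.
\end{proof}

Let $(N,h)$ be an $n$-dimensional Riemannian manifold and $\eta $ a
$1$-form on $N$. For a function $f$ on $N$, consider on
$N\times \mathbb{R}$ the metric
\begin{equation}\label{gf}
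g_f=h+e^{2f}(dz+\eta )^2,
\end{equation}
for which $Z=\partial /\partial z$ is a Killing field. If $\rho $ is its
scalar curvature and $\Delta $ its Laplacian, we set
\[
\mathbf{r}_f=(\rho ,\Delta \rho ,\dotsc ,\Delta ^{2n}\rho )
\colon N\to \mathbb{R}^{2n+1}.
\]
Two orbits of $Z$ on which these quantities differ are not formally
congruent at any point.

\begin{lemma}\label{jets}
For each $y\in N$, the vector $\mathbf{r}_f(y)$ depends only on the jet
$j_y^{4n+2}f$, and it is a submersive function of this jet.
\end{lemma}
\begin{proof}
We have $\rho =\rho _h-2\Delta _hf-2|df|^2-\frac14e^{2f}|d\eta |^2$,
with the tensor norm of $d\eta $, and
$\Delta u=\Delta _hu+h(df,du)$ for functions $u$ on $N$. Hence
$\Delta ^j\rho +2\Delta _h^{j+1}f$ involves only derivatives of $f$ of
order $\leq 2j+1$. In local coordinates, the Jacobian matrix of
$\mathbf{r}_f(y)$ with respect to the variables
$\partial ^{2j+2}f/\partial y_1^{2j+2}$, $0\leq j\leq 2n$, is therefore
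triangular with non-zero diagonal.
\end{proof}

\subsection{Smooth metrics}
\begin{theorem}\label{sharp}
Every manifold $M$ of dimension $m\geq 2$ carries a $C^\infty $ metric
with the following property. For any $2m-2$ invariants
$I_1,\dotsc ,I_{2m-2}$, of arbitrary orders, there are two Frenet curves
with $I_i^\sigma =I_i^{\bar\sigma }$ for all $i$ that are not formally
congruent at any point. This holds even if the $I_i$ are defined only
on the jets of Frenet curves.
\end{theorem}
\begin{proof}
In \eqref{gf} take $N=\mathbb{R}^n$ with the Euclidean metric, and
$\eta =\sum _{i=1}^{n-1}y_i\,dy_{i+1}$. Let $\beta (x)=e^{-1/x}$ for
$x>0$ and $\beta (x)=0$ for $x\leq 0$. Given a system $p=(p_{ij})$,
$0\leq i\leq n$, $1\leq j\leq 3$, of polynomials of degree $\leq 4n+2$
on $\mathbb{R}^n$, set
\[
f_a=y_1+\sum\nolimits_{i=0}^n\beta (\lambda _i)\,p_{ia_i},
\qquad a\in \{ 1,2,3\} ^{n+1}.
\]

First, for small $p$ the orbits of $Z$ over a neighbourhood of $\Sigma $
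are Frenet curves for every $g_{f_a}$. Indeed, the endomorphism
$L=\nabla Z$ satisfies $\nabla _ZL=0$, as $Z$ is Killing, and so
$T_k=|Z|^{-k-1}L^kZ$ along an orbit. The $2$-form $g_f(L\cdot ,\cdot )$
is a constant non-zero multiple of
\[
d\bigl( e^{2f}(dz+\eta )\bigr)
=2e^f\,df\wedge \theta +e^{2f}\sum\nolimits_{i=1}^{n-1}dy_i\wedge dy_{i+1},
\qquad \theta =e^f(dz+\eta ).
\]
For $f=y_1$, the matrix of $L$ in the orthonormal frame dual to
$(\theta ,dy_1,\dotsc ,dy_n)$ is thus tridiagonal, with non-zero entries
next to the diagonal. Since $Z$ is a multiple of the first vector of
this frame, $Z,LZ,\dotsc ,L^nZ$ are independent. This is an open
condition on the $1$-jet of $f$, and $\Sigma $ is compact.

Second, for almost every $p$ we have
\begin{equation}\label{remote}
\mathbf{r}_{f_a}(y)\neq \mathbf{r}_{f_{\bar a}}(\bar y)
\quad \text{whenever $(y,a)$ and $(\bar y,\bar a)$ are remote.}
\end{equation}
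To see this, fix $a,\bar a,i$, and set
\[
X=\begin{cases}
\{ \lambda _i>0\} \times \mathbb{R}^n, & \text{if }a_i\neq \bar a_i,\\
\{ \lambda _i>0\} \times \{ \lambda _i=0\} , & \text{if }a_i=\bar a_i.
\end{cases}
\]
For $(y,\bar y)\in X$, the jet of $f_{\bar a}$ at $\bar y$ does not
depend on $p_{ia_i}$, whereas $p_{ia_i}\mapsto j_y^{4n+2}f_a$ is an
affine bijection. By Lemma \ref{jets}, the map
$(y,\bar y,p)\mapsto \mathbf{r}_{f_a}(y)-\mathbf{r}_{f_{\bar a}}(\bar y)$
is a submersion. As $\dim X\leq 2n$, Lemma \ref{count} shows that it has
no zero on $X$ for almost every $p$. Each remote pair lies in one of
these finitely many sets $X$, because $\lambda _i(y)>0$ for some $i$.
This proves \eqref{remote}.

Fix a small $p$ satisfying \eqref{remote}. Choose $3^m$ disjoint charts
of $M$ diffeomorphic to $\mathbb{R}^n\times \mathbb{R}$, indexed by $a$,
and positive if $M$ is oriented. Let $g$ be a metric on $M$ that equals
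$g_{f_a}$ near $\Sigma \times [-1,1]$ in the chart $a$. In this chart
consider, for $y$ near $\Sigma $ and small $|t|$, the Frenet curve
\[
\sigma _{y,a}(t)=\bigl( y,\,e^{-f_a(y)}t\bigr) .
\]
Let $I=(I_1,\dotsc ,I_{2n})$ be invariants. As $Z$ is Killing, $I$ has
a constant value $F(y,a)\in \mathbb{R}^{2n}$ along $\sigma _{y,a}$, and
$F$ is continuous in $y$.

We check that $F$ descends to $K$. Let $(y,a)\sim (y,\bar a)$, and let
$b$ be the barycentre of $\Sigma $. For small $\tau >0$, the point
$y_\tau =y+\tau (y-b)$ satisfies $\lambda _i(y_\tau )<0$ whenever
$\lambda _i(y)=0$, in particular whenever $a_i\neq \bar a_i$. Hence
$f_a=f_{\bar a}$ near $y_\tau $. The curves $\sigma _{y_\tau ,a}$ and
$\sigma _{y_\tau ,\bar a}$ are therefore congruent, so
$F(y_\tau ,a)=F(y_\tau ,\bar a)$. Letting $\tau \to 0$, we obtain
$F(y,a)=F(y,\bar a)$.

By Lemma \ref{vKF}, $F$ takes the same value at two remote points.
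By \eqref{remote}, the corresponding curves are nowhere formally
congruent.
\end{proof}

\subsection{Analytic metrics}
We use the following theorem of Thom and Wu \cite{Thom}, \cite{Wu}:
if the dual Stiefel--Whitney class $\bar w_k$ of a closed smooth
$n$-manifold is not zero, then the manifold admits no continuous
injection into $\mathbb{R}^{n+k}$.

\begin{theorem}\label{sharp_analytic}
For every $m\geq 2$ there is a closed connected analytic Riemannian
manifold of dimension $m$ on which every system of invariants deciding
the local congruence of analytic curves has at least
$2m-1-\alpha (m-1)$ members. For $m=2^k+1$ this number is $2m-2$.
\end{theorem}
\begin{proof}
Write $n$ as a sum of distinct powers $2^{k_i}$, and let
$N=\prod _i\mathbb{R}P^{2^{k_i}}$ with its standard metric $h$. The
total dual class of $\mathbb{R}P^{2^k}$ is $1+x+\dots +x^{2^k-1}$, so
$\bar w_{n-\alpha (n)}(N)\neq 0$.

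Embed $N$ analytically in a Euclidean space, and let $f$ range over the
restrictions of the polynomials of degree $\leq 8n+5$. The
$(4n+2)$-jets of $f$ at two distinct points can be prescribed
independently. By Lemmas \ref{jets} and \ref{count}, applied to the
complement of the diagonal in $N\times N$, the map $\mathbf{r}_f$ is
injective for almost every $f$. For such an $f$, endow $N\times S^1$
with the metric $h+e^{2f}dz^2$. The circles $\{ y\} \times S^1$ are
analytic curves along which every invariant is constant, and no two of
them are locally congruent. A system of $\mu $ invariants that separates
them defines a continuous injection $N\to \mathbb{R}^\mu $. Hence
$\mu >2n-\alpha (n)$.
\end{proof}

\begin{remark}
We have $\alpha (m-1)\leq \log _2m$. In contrast with Theorem
\ref{sharp}, the curves used here need not be Frenet curves, and the
manifold is not orientable for $m\geq 3$.
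\end{remark}

\section{Congruence by the curvature tensor alone}\label{order_zero}
In this section the manifolds are oriented and analytic, while the
curves are only $C^\infty $. An \emph{arc} is the restriction of a curve
to a non-empty open subinterval. Part (i) below is a geometric analogue
of Sussmann's theorem on universal inputs \cite{Sussmann}. Its proof
uses the known description of curves with equal curvatures by rolling
\cite{CK}, \cite{GG}.

\begin{theorem}\label{dichotomy}
Let $\sigma \colon J\to (M,g)$ be a Frenet curve.
\begin{enumerate}
\item[\emph{(i)}] Assume that no arc of $\sigma $ lies in an analytic
hypersurface. Let $\bar\sigma \colon J\to (\bar M,\bar g)$ be a Frenet
curve in any manifold of dimension $m$. Then $\sigma $ and
$\bar\sigma $ are congruent near every $t\in J$ if and only if their
curvatures, and the components of $R$ and $\bar R$ in their Frenet
frames, agree on $J$.
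\item[\emph{(ii)}] Assume that an arc of $\sigma $ lies in an analytic
hypersurface, and let $N\geq 0$. Then there is an analytic metric
$\bar g$ near a smaller arc that gives it the same speed, Frenet frame,
curvatures and tensors $\nabla ^jR$, $j\leq N$, as $g$, although the
arcs in $g$ and in $\bar g$ are not congruent near any point.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Only sufficiency needs proof. Let $P,\bar P$ be the bundles of
positive orthonormal frames, with canonical forms $\theta ,\bar\theta $
and connection forms $\omega ,\bar\omega $. The quotient
$Q=(P\times \bar P)/SO(m)$ is the manifold of linear isometries
$A\colon T_xM\to T_{\bar x}\bar M$. The equations
$\theta =\bar\theta $, $\omega =\bar\omega $ define on $Q$ an analytic
distribution $\mathcal{H}$ of rank $m$, which projects isomorphically
onto $TM$. By the structure equations, the bracket of two sections of
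$\mathcal{H}$ belongs to $\mathcal{H}$ at every point of
\[
Q_0=\{ A\in Q: A\text{ maps $R$ to $\bar R$}\} .
\]
Let $\gamma (t)\in Q$ map the Frenet frame of $\sigma $ at $t$ to that
of $\bar\sigma $. By hypothesis, $\gamma $ is tangent to $\mathcal{H}$
and lies in $Q_0$.

Let $Y\subseteq Q$ be a connected embedded analytic submanifold of the
least possible dimension that contains an arc of $\gamma $. We may
assume that $Y$ is a coordinate ball. We claim that an analytic function
$u$ on $Y$ vanishing on this arc is identically zero. Otherwise, choose
a point of the arc where the order of vanishing of $u$ takes its least
value $r\geq 1$. Some partial derivative of $u$ of order $r-1$ has
non-zero differential at that point, and it vanishes on the arc. Near
the point, its zero set contradicts the minimality of $Y$.

The claim gives $Y\subseteq Q_0$. Applied to minors, it also shows that
$\dim (\mathcal{H}\cap TY)$ attains its minimum $d$ over $Y$ at some
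point of the arc. Near that point, $\mathcal{H}\cap TY$ is an analytic
distribution on $Y$, and it is involutive because $Y\subseteq Q_0$.
By the Frobenius theorem, a smaller arc of $\gamma $ lies in an analytic
integral manifold of $\mathcal{H}$ of dimension $d$. This manifold
projects locally onto a $d$-dimensional analytic submanifold of $M$, so
the assumption on $\sigma $ forces $d=m$. Locally it is then a field of
isometries $A_x\colon T_xM\to T_{\phi (x)}\bar M$, and the equation
$\theta =\bar\theta $ says that $\phi _\ast =A$. Thus $\phi $ is a local
isometry, and $\phi \circ \sigma =\bar\sigma $ on an arc.

The set of parameters near which the curves are congruent is therefore
non-empty, and it is open. If $t$ lies in its closure in $J$, then
$\gamma (t)$ maps every $\nabla ^jR$ to $\bar\nabla ^j\bar R$, by
continuity. Its polar map is a local isometry by Remark \ref{polar},
and it carries $\sigma $ to $\bar\sigma $ by uniqueness for the Frenet
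equations. Hence the set is all of $J$.

(ii) Let $x=0$ be a local analytic equation of the hypersurface, with
$dx\neq 0$. Choose $r>\max (N,m)$, and set
$\bar g=\exp (2x^{r+2})\,g$. The two metrics have the same $(r+1)$-jet
along the hypersurface, so all the listed data agree. Their scalar
curvatures satisfy
\[
\bar\rho -\rho =-2(m-1)(r+2)(r+1)\,|dx|^2x^r+O(x^{r+1}).
\]
Hence $\bar\nabla ^r\bar\rho \neq \nabla ^r\rho $ at every point of the
arc. A congruence would fix the Frenet frame, so its differential along
the arc would be the identity, and these two tensors would be equal.
\end{proof}

\begin{remark}
The assumption in (i) is generic among smooth maps $J\to M$, for the
topology of $C^\infty $ convergence on compact sets. Indeed, if it
fails, then in a chart of a countable analytic atlas one coordinate of
$\sigma $ is a function $u$ of the others on a closed rational interval.
Here $u$ is holomorphic and bounded by an integer on a rational
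polydisc, and the other coordinates stay in the closed concentric
polydisc of half the size. By Montel's theorem, each of these countably
many conditions is locally closed. By Cauchy's estimates, it bounds
every derivative of one coordinate in terms of the other coordinates.
Since a basic open set restricts only finitely many derivatives, each
condition defines a nowhere dense set.
\end{remark}

\end{document}
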